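\documentclass[10pt,twoside]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{thmi}{Theorem}
\renewcommand{\thethmi}{\Alph{thmi}}

\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{num}[thm]{}

\DeclareMathOperator{\DM}{DM}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\rk}{rk}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\un}{\mathbf 1}
\newcommand{\cT}{\mathcal T}
\newcommand{\fm}{\mathfrak m}

\begin{document}

\title[Families with Tate fibers and Fitting's lemma]
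{Motivic decompositions of families with Tate fibers via Fitting's lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cavicchi, D\'eglise and Nagel decomposed the relative Chow motive of a smooth
proper family with Tate geometric fibers, and that of two classes of singular
quadric bundles. We give one short proof of both theorems. We split the motive
into indecomposable summands, observe that every endomorphism of such a summand
is nilpotent or invertible, and use this property to identify the summand and
its realizations. The argument applies to any proper morphism with regular
source and Tate geometric fibers. In particular, in characteristic $0$ every
quadric bundle with smooth total space admits a Corti-Hanamura decomposition.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $f:X\to S$ be a proper morphism of complex varieties, with $X$ smooth. The
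decomposition theorem of \cite{BBD} splits $Rf_*\QQ$ into shifted intersection
complexes. Does the relative Chow motive $h_S(X)$ split in the same way? Corti
and Hanamura \cite{CH} derived a positive answer from conjectures of
Grothendieck and Murre. Unconditional results include semismall maps
\cite{dCM04}, conic bundles over surfaces \cite{NS}, and certain quadric bundles
of odd relative dimension over surfaces \cite{Bou}.

Cavicchi, D\'eglise and Nagel \cite{CDN} studied families whose geometric fibers
are \emph{Tate}, meaning that their motives are finite sums of objects
$\un\{n\}:=\un(n)[2n]$. Our purpose is to give a simpler proof of their two main
theorems. The first one, which extends a result of Vial \cite{Via}, concerns
smooth families and requires no base field. We write $\rho_!(V)$ for the motive
attached to an Artin representation $V$.

\begin{thmi}[{\cite{CDN}}; see \ref{proofA}]\label{A}
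Let $f:X\to S$ be smooth and proper with Tate geometric fibers, where $S$ is
regular and connected. There are finitely many simple Artin representations
$V_\lambda$ of $\pi_1(S)$ and integers $n_\lambda\ge0$ such that
\[
h_S(X)\simeq\bigoplus_\lambda\rho_!(V_\lambda)\{-n_\lambda\}.
\]
Up to order and isomorphism, the pairs $(V_\lambda,n_\lambda)$ are characterized
by the isomorphisms
$R^{2n}f_*\QQ_\ell\simeq\bigoplus_{n_\lambda=n}V_\lambda\otimes\QQ_\ell(-n)$
on $S[1/\ell]$, for all $n$ and all primes $\ell$.
\end{thmi}

\medskip\noindent\textbf{The singular case.}
Here the summands are motivic intermediate extensions $j_{\phi!*}$ along
immersions $j_\phi:S_\phi\to S$. These are Chow motives on $\overline{S_\phi}$,
unique up to isomorphism (Definition \ref{df:ic}).

\begin{thmi}[{\cite{CDN}}; see \ref{proofB}]\label{B}
Let $f:X\to S$ be a quadric bundle over a field $k$ of characteristic $0$, with
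$X$ and $S$ regular.\footnote{This is the standing assumption under which
\cite{CDN} treats the singular case. The regularity of $X$ is automatic in case
(2) and cannot be omitted in case (1): see \ref{rem:reg} and \ref{ex:node}.}
Suppose that either
\begin{enumerate}
\item the discriminant is a normal crossing divisor, and $S$ is stratified by
the intersections of its components; or
\item the quadric bundle is regular in the sense recalled in \ref{num:cases},
and $S$ is stratified by corank.
\end{enumerate}
Let $S_\phi$ be the connected components of the strata. Then there is a finite
decomposition
\begin{equation}\tag{$*$}\label{dec}
h_S(X)\simeq\bigoplus_\lambda
 j_{\phi_\lambda!*}\big(\rho_!(V_\lambda)\{-n_\lambda\}\big),
\end{equation}
where $V_\lambda$ is a simple Artin representation of $\pi_1(S_{\phi_\lambda})$
and $n_\lambda\geq 0$. The triples $(\phi_\lambda,V_\lambda,n_\lambda)$ are
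unique up to order and isomorphism.

If $S$ is quasi-projective, the summands realize to the corresponding shifted
intersection complexes. If moreover $k$ is algebraically closed, these are
simple, so that \eqref{dec} is a Corti-Hanamura decomposition.
\end{thmi}

We obtain both theorems from a statement in which quadrics play no role. Call a
finite partition of $S$ into connected regular locally closed subschemes
$S_\phi$ \emph{adapted to $f$} if the sheaves $R^mf_*\QQ_\ell$ are lisse on
$S_\phi[1/\ell]$ for all $m$, $\phi$ and $\ell$. Nothing is required of the
closures of the strata $S_\phi$.

\begin{thmi}[see Theorems \ref{thm:dec} and \ref{thm:real}]\label{C}
Let $f:X\to S$ be proper with Tate geometric fibers, and let $X$ be regular.
\begin{enumerate}
\item Adapted partitions exist. For each of them there is a decomposition
\eqref{dec}, with uniquely determined triples.
\item If $X$ and $S$ are quasi-projective over a field of characteristic $0$,
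the Betti and $\ell$-adic realizations of the summands are the corresponding
shifted intersection complexes.
\end{enumerate}
\end{thmi}

The proof starts from the observation that every endomorphism of a motive with
Tate geometric fibers satisfies a polynomial equation over $\QQ$. An
endomorphism of an indecomposable summand $N$ of $h_S(X)$ is therefore nilpotent
or invertible. This property survives restriction to open subsets, and it
follows that $N$ is the intermediate extension of a simple motive. If the
realization of $N$ had a further summand with smaller support, we could produce,
on an open subset, an endomorphism of $N$ that is neither nilpotent nor
invertible.

\medskip\noindent\textbf{Relation to earlier work.}
In \cite{CDN}, Theorem \ref{B} is proved by placing $h_S(X)$ in a semi-primary
category to which Wildeshaus's theory \cite{Wil17} can be adapted. This involves
gluing categories of tamely ramified Artin-Tate motives, Kimura finiteness, a
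resolution of the corank strata in a flag bundle, and an extension of
Wildeshaus's theorem on realizations. None of these is needed here. We use only
the general properties of motives listed below and, for realizations, the
topological decomposition theorem. All of them are inputs of \cite{CDN} as well.

Several ideas are borrowed. The study of indecomposable objects through their
restrictions to open subsets is modeled on the theory of parity sheaves of
Juteau, Mautner and Williamson \cite[\S2.2]{JMW}, with weights in place of parity
vanishing. The use of the map $i^!\to i^*$ to detect summands comes from de
Cataldo and Migliorini \cite{dCM02}; see also \cite[\S2.3, \S3]{JMW}. Lemma
\ref{lm:full} and the characterization of $j_{!*}$ are due to Wildeshaus
\cite{Wil12,Wil17}, and we include their short proofs. Lemma \ref{lm:fitting} is
an elementary substitute, for one endomorphism at a time, for his theorem that
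semi-primality glues \cite[Th.~2.9]{Wil17}. It is akin to the nilpotence
arguments of \cite{CM,NS,Bou}, and it passes from points to the whole base by
continuity, as in Vaish's punctual gluing \cite{Vai}. Finally, we take from
\cite{CDN} the device of varying $\ell$ to show that an Artin representation is
unramified.

\section*{Plan of the paper}

Section 2 proves the first part of Theorem \ref{C}, of which Theorem \ref{A} is
the case of a single stratum. Section 3 proves the second part. In Section 4 we
check that the stratifications of Theorem \ref{B} are adapted.

\section*{Notations and conventions}

As in \cite{CDN}, schemes are noetherian, excellent and of finite dimension.
Locally closed subsets carry their reduced structure. A \emph{motive} over $S$
is an object of the pseudo-abelian triangulated category $\DM_c(S,\QQ)$ of
constructible rational motives \cite{CD19}. We put $M\{n\}=M(n)[2n]$ and
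$h_S(X)=f_*\un_X$, and we write $M_T$ for the $*$-pullback of $M$ to an
$S$-scheme $T$. We use the six operations freely, including proper base change
and the localization triangles \cite[2.4.50, 15.2.1]{CD19}, together with the
following facts.

\begin{itemize}[leftmargin=*]
\item \emph{Continuity} \cite[4.3.4, 14.3.1]{CD19}. If $\eta$ is a generic point
of $S$, then
$\Hom(M_\eta,N_\eta)=\varinjlim_{U\ni\eta}\Hom(M_U,N_U)$, where $U$ is open. By
localization and noetherian induction, it follows that $M=0$ if $M_s=0$ for all
$s\in S$.

\item \emph{Motives over a field} \cite[14.2.14, \S14.3]{CD19}. Let $K$ be a
field with algebraic closure $\bar K$, and let $G_K=\Aut(\bar K/K)$. For motives
$M,N$ over $K$, the group $\Hom(M_{\bar K},N_{\bar K})$ is a discrete
$G_K$-module with invariants $\Hom(M,N)$. Over a field,
$\Hom(\un\{a\},\un\{b\})$ is $\QQ$ if $a=b$, and $0$ otherwise.

\item \emph{Weights} (\cite[Th.~3.3, 3.8]{Heb}, \cite[\S2]{Bon}; see
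\cite[\S2.1]{CDN} about the hypotheses on the base). There are classes of
motives of weights $\le0$ and of weights $\ge0$, stable under finite sums,
summands and $\{n\}$. One has $\Hom(M,N[1])=0$ for $M$ in the first class and
$N$ in the second. The functors $g^*,g_!$ preserve the first class, and
$g^!,g_*$ preserve the second. A \emph{Chow motive} is a motive lying in both.
If $X$ is regular, $\un_X$ is a Chow motive, and hence so is $h_S(X)$ when $X$
is proper over $S$.

\item \emph{Realizations} (\cite[7.2.24]{CD16}, \cite{Ayo}). There is an
$\ell$-adic realization $\rho_\ell$ on $\ZZ[1/\ell]$-schemes, and a Betti
realization $\rho_B$ on quasi-projective schemes over a subfield of $\CC$. Both
commute with the six operations.
\end{itemize}

An \emph{Artin representation} of a profinite group is a finite dimensional
$\QQ$-representation with open kernel. Let $T$ be regular and connected, and let
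$V$ be an Artin representation of $\pi_1(T)$ which factors through the group
$\Gamma$ of a Galois cover $p:T'\to T$. The motive of the \'etale sheaf $V$ is
the Chow motive $\rho_!(V)=(V\otimes p_*\un_{T'})^\Gamma$. Its formation
commutes with pullback, its pullback to $T'$ is $V\otimes\un$ with the given
action of $\Gamma$, and it realizes to the local system defined by $V$.

\section{Indecomposable summands and motivic decompositions}

\subsection{Motives with Tate fibers}

\begin{num}
For a field $K$, let $\cT(K)$ be the category of motives $M$ over $K$ such that
$M_{\bar K}$ is a finite sum of objects $\un\{n\}$. For such a motive,
$V_n(M)=\Hom(\un\{-n\},M_{\bar K})$ is an Artin representation of $G_K$.

A motive $M$ over $S$ \emph{has Tate fibers} if $M_s\in\cT(\kappa(s))$ for all
$s\in S$. Its \emph{rank} at $s$ is then $\rk_sM=\sum_n\dim V_n(M_s)$. By proper
base change, $h_S(X)$ has Tate fibers if $f$ is proper with Tate geometric
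fibers.
\end{num}

\begin{lm}\label{lm:field}
The functor $M\mapsto(V_n(M))_n$ is an equivalence from $\cT(K)$ to the
semisimple category of finite dimensional graded Artin representations of $G_K$,
and $M\simeq\bigoplus_n\rho_!(V_n(M))\{-n\}$.
\end{lm}

\begin{proof}
For $M,N\in\cT(K)$ we have
$\Hom(M_{\bar K},N_{\bar K})=\bigoplus_n\Hom_\QQ(V_n(M),V_n(N))$. Taking
$G_K$-invariants shows that the functor is fully faithful. It sends
$\rho_!(V)\{-n\}$ to $V$ placed in degree $n$, which gives the rest.
\end{proof}

In particular, a summand of a motive with Tate fibers has Tate fibers, and a
motive with Tate fibers whose rank is everywhere $0$ vanishes.

\begin{df}
A non-zero motive is \emph{local} if each of its endomorphisms is nilpotent or
invertible.
\end{df}

A local motive has a local endomorphism ring, so it is indecomposable. For
motives with Tate fibers the converse holds, as in Fitting's lemma.

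\begin{lm}\label{lm:fitting}
Let $M$ be a motive over $S$ with Tate fibers. Every $u\in\End(M)$ is
annihilated by a non-zero polynomial over $\QQ$. If $M$ is indecomposable, it is
local.
\end{lm}

\begin{proof}
We use noetherian induction on $S$. Let $\eta$ be a generic point. Since
$\End(M_\eta)$ is finite dimensional, $P(u)_\eta=0$ for some polynomial
$P\neq0$. By continuity, $P(u)$ vanishes on a non-empty open subset $j:U\to S$.
By induction, there is $Q\ne0$ such that $Q(u)$ vanishes on the complement
$i:Z\to S$. Consider the localization triangle
\[
j_!j^*M\xrightarrow{\ \alpha\ }M\xrightarrow{\ \beta\ }i_*i^*M
 \xrightarrow{+1}.
\]
We have $\beta\, Q(u)=0$, so $Q(u)$ factors through $\alpha$. As
$P(u)\,\alpha=0$, we get $P(u)Q(u)=0$.

If $M$ is indecomposable, the finite dimensional commutative algebra $\QQ[u]$
has no idempotents other than $0$ and $1$. It is thus an artinian local ring,
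and $u$ is nilpotent or invertible.
\end{proof}

\subsection{Intermediate extensions}

\begin{lm}[cf. {\cite[Th.~1.7]{Wil12}}]\label{lm:full}
Let $M,N$ be Chow motives over $S$, and let $j:U\to S$ be an open immersion.
Then $\Hom(M,N)\to\Hom(M_U,N_U)$ is surjective. If $N$ is local, then $N_U$ is
local or zero, and so is $N_\eta$ for each generic point $\eta$ of $S$.
\end{lm}

\begin{proof}
Let $i$ be the complementary closed immersion. The triangle
$i_*i^!N\to N\to j_*j^*N$ embeds the cokernel of the restriction map into
$\Hom(i^*M,i^!N[1])$, which vanishes by weights. Hence every endomorphism of
$N_U$ lifts to $N$, and by continuity so does every endomorphism of $N_\eta$.
\end{proof}

\begin{df}\label{df:ic}
Let $T$ be a dense open subset of a scheme $Z$, and let $A$ be a Chow motive
over $T$. An \emph{intermediate extension} of $A$ is a Chow motive $N$ over $Z$
such that $N_T\simeq A$ and every endomorphism of $N$ vanishing on $T$ is
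nilpotent. For an immersion $j:T\to S$ we take $Z=\overline T$, and write
$j_{!*}A$ both for $N$ and for its direct image on $S$.
\end{df}

For instance, a local Chow motive $N$ over $Z$ with $N_T\neq0$ is an
intermediate extension of $N_T$, because an endomorphism vanishing on $T$ is not
invertible.

\begin{lm}\label{lm:unique}
Let $N$ be an intermediate extension of $A$. Any Chow motive $M$ over $Z$ with
$M_T\simeq A$ is isomorphic to $N\oplus N'$ with $N'_T=0$. If $M$ is also an
intermediate extension, then $N'=0$.
\end{lm}

\begin{proof}
Lift mutually inverse isomorphisms over $T$ to $a:N\to M$ and $b:M\to N$. Then
$1-ba$ is nilpotent, so $ba$ is invertible and $a$ is split injective. Its
complement $N'$ vanishes on $T$. In the last case the projector onto $N'$ is
nilpotent, hence zero.
\end{proof}

Thus $j_{!*}A$, when it exists, is up to isomorphism the only Chow motive
extending $A$ which has no non-zero summand supported on $Z\setminus T$. It
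therefore agrees with the intermediate extension of
\cite[Summary~2.12]{Wil17}, which is the one used in \cite{CDN}.

\subsection{The decomposition theorem}

\begin{thm}\label{thm:dec}
Let $f:X\to S$ be proper with Tate geometric fibers, and let $X$ be regular.
Then $S$ has a partition adapted to $f$. For any such partition there is a
finite decomposition \eqref{dec}, with $V_\lambda$ simple and $n_\lambda\ge0$.
Its summands are local, and the triples $(\phi_\lambda,V_\lambda,n_\lambda)$ are
unique up to order and isomorphism.
\end{thm}

\begin{proof}
By Lemma \ref{lm:field} and continuity, $h_S(X)$ is a sum of motives
$\rho_!(V)\{-n\}$ on some non-empty regular connected open subset of
$S_{\mathrm{red}}$. Its realizations are lisse there, so noetherian induction
gives an adapted partition. Now fix any adapted partition $\{S_\phi\}$.

\smallskip\emph{Splitting into local summands.}
Let $N$ be a summand of $h_S(X)$. The cohomology sheaves of $\rho_\ell N$ are
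summands of the $R^mf_*\QQ_\ell$, so they are lisse on $S_\phi[1/\ell]$. By
Lemma \ref{lm:field}, the total dimension of their stalks at $s$ is $\rk_sN$.
The open subsets $S_\phi[1/\ell]$ cover the connected scheme $S_\phi$, so $N$
has constant rank on $S_\phi$. The sum of these ranks over all $\phi$ is
additive in $N$, and positive if $N\ne0$. Hence $h_S(X)$ is a finite sum of
indecomposable Chow motives, and these are local by Lemma \ref{lm:fitting}. Let
$N$ be one of them.

\smallskip\emph{The support of $N$.}
The set $\Sigma=\{s\mid N_s\ne0\}$ is a union of strata. Let $i:Z\to S$ be its
closure. As $N$ vanishes off $Z$, it is the direct image of the local Chow
motive $N_Z=i^*N\simeq i^!N$. The generic points of $Z$ lie in $\Sigma$. If
there were two of them, $N_Z$ would be decomposable on the union of disjoint
open neighborhoods of these points, contrary to Lemma \ref{lm:full}. So $Z$ is
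irreducible, and it is the closure of a stratum $T=S_\phi\subset\Sigma$. Being
locally closed, $T$ is open in $Z$. Thus $N_T$ is a local Chow motive and
$N=j_{\phi!*}(N_T)$.

\smallskip\emph{The restriction of $N$ to $T$.}
Let $\eta$ be the generic point of $T$. By Lemmas \ref{lm:full} and
\ref{lm:field}, $N_\eta\simeq\rho_!(V)\{-n\}$ for a simple Artin representation
$V$ of $G_{\kappa(\eta)}$. Whenever $T[1/\ell]\neq\emptyset$, the representation
$V\otimes\QQ_\ell$ is the generic stalk of a summand of the lisse sheaf
$R^{2n}f_*\QQ_\ell(n)|_{T[1/\ell]}$. This shows that $n\ge0$. It also shows that
the normalization of $T$ in the Galois extension cut out by $V$ is \'etale over
each $T[1/\ell]$, hence over $T$. So $V$ is a representation of $\pi_1(T)$, and
we can form the Chow motive $A=\rho_!(V)\{-n\}$ over $T$.

By continuity, $A$ and $N_T$ are isomorphic on a dense open subset of $T$. Since
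$N_T$ is local, Lemma \ref{lm:unique} gives $A\simeq N_T\oplus N'$. Both $A$ and
$N_T$ have constant rank $\dim V$, so $N'=0$. This proves \eqref{dec}.

\smallskip\emph{Uniqueness.}
Let $N=j_{\phi!*}(\rho_!(V)\{-n\})$ be a term of any decomposition \eqref{dec},
and suppose that $N=N_1\oplus N_2$. The Galois group of the generic point of
$S_\phi$ surjects onto $\pi_1(S_\phi)$, so $N$ is simple at that point, and we
may assume that $N_2$ vanishes there. Having constant rank on $S_\phi$, the
motive $N_2$ vanishes on $S_\phi$. Its projector is then nilpotent, so $N_2=0$.
Thus $N$ is indecomposable, hence local. By the Krull-Schmidt theorem
\cite[Th.~4.2]{Kra}, a finite decomposition into objects with local endomorphism
rings is unique up to order and isomorphism. Finally, the support of $N$
determines $\phi$, and the fiber of $N$ at the generic point of $S_\phi$
determines $V$ and $n$.
\end{proof}

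\begin{num}\label{proofA}\emph{Proof of Theorem \ref{A}.}
By smooth and proper base change, the partition with the single stratum $S$ is
adapted. Theorem \ref{thm:dec} gives the decomposition, and applying $\rho_\ell$
gives the formula for $R^{2n}f_*\QQ_\ell$. If $S[1/\ell]\neq\emptyset$, then
$\pi_1(S[1/\ell])\to\pi_1(S)$ is surjective. The formula therefore determines
the character of $\bigoplus_{n_\lambda=n}V_\lambda$, and hence its simple
factors. \qed
\end{num}

\section{Compatibility with realizations}

In this section, $f:X\to S$ is a proper morphism of quasi-projective schemes
over a field $k$ of characteristic $0$. We assume that $X$ is smooth over $k$
and that the geometric fibers of $f$ are Tate.

\subsection{Exceptional restrictions}

\begin{lm}\label{lm:dual}
Let $N$ be a summand of $h_S(X)$, and let $i:Y\to S$ be an integral closed
subscheme with generic point $y$. Then $(i^!N)_y\in\cT(\kappa(y))$.
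\end{lm}

\begin{proof}
We may assume that $N=h_S(X)$, and then that $X$ has pure dimension $d$. For a
$k$-scheme $a:T\to\Spec k$, put $D_T=\underline{\Hom}(-,a^!\un)$. From
$D_X\un=\un\{d\}$, $D_Sf_!=f_*D_X$ and $i^!D_S=D_Yi^*$ we get
\[
i^!N\{d\}\simeq i^!D_SN\simeq D_Y(i^*N).
\]
By Lemma \ref{lm:field} and continuity, $i^*N$ becomes a sum of objects
$\un\{n\}$ on some non-empty smooth $k$-scheme $Y'$ which is \'etale over $Y$.
Duality commutes with \'etale pullback, and
$D_{Y'}(\un\{n\})=\un\{\dim Y-n\}$. So $i^!N$ also becomes such a sum on $Y'$.
\end{proof}

\subsection{Realization of the summands}

\begin{num}
Let $\rho$ be either $\rho_B$, for an embedding $k\subset\CC$, or $\rho_\ell$
followed by pullback to $S_{\bar k}$. The decomposition theorem
\cite[6.2.5]{BBD} states that $\rho(h_S(X))$ is a finite sum of shifted simple
perverse sheaves. By Krull-Schmidt, so is each of its summands. A
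\emph{Corti-Hanamura decomposition} is a decomposition of $h_S(X)$ in which
every term realizes to a shifted simple perverse sheaf.
\end{num}

\begin{thm}\label{thm:real}
Let $N=j_{\phi!*}(\rho_!(V)\{-n\})$ be a term of \eqref{dec}. Put
$d_\phi=\dim S_\phi$, and let $L$ be the local system $\rho(\rho_!(V)(-n))$.
Then
\[
\rho(N)\simeq j_{\phi!*}\big(L[d_\phi]\big)[-d_\phi-2n],
\]
where on the right $j_{\phi!*}$ is the intermediate extension of perverse
sheaves.
\end{thm}

\begin{proof}
The complex $\rho(N)$ is a sum of shifted simple perverse sheaves supported on
$Z=\overline{S_\phi}$, and it restricts to $L[-2n]$ on $S_\phi$. A simple
perverse sheaf on $Z$ which is non-zero on $S_\phi$ is the intermediate
extension of its restriction. So it suffices to rule out a shifted simple
summand $C$ of $\rho(N)$ supported over $Z\setminus S_\phi$.

Suppose that $C$ exists. Let $i:Y\to S$ be the closure of the image in $S$ of
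its support. It is irreducible and contained in $Z\setminus S_\phi$. Denote its
generic point by $y$. The adjunction maps $i_*i^!N\to N\to i_*i^*N$ define a
morphism
\[
c:i^!N\longrightarrow i^*N.
\]
Its realization has the isomorphism $i^!C\to i^*C$ as a direct summand. Hence
$c$ is non-zero on every non-empty open subset of $Y$, and $c_y\neq0$ by
continuity. By Lemma \ref{lm:dual}, $c_y$ is a morphism of the semisimple
category $\cT(\kappa(y))$. So there is $b:(i^*N)_y\to(i^!N)_y$ such that $c_yb$
is a non-zero idempotent.

By continuity, $b$ extends to $Y\cap U$ for some open neighborhood $U$ of $y$ in
$S$. Over $U$, form the endomorphism
\[
u:N\longrightarrow i_*i^*N\xrightarrow{\ i_*b\ }i_*i^!N\longrightarrow N.
\]
It is not nilpotent, since $u_y=c_yb$. It is not invertible either: the generic
point $\eta$ of $Z$ lies in $U\setminus Y$, so $u_\eta=0$, whereas
$N_\eta\neq0$. But $N_U$ is local by Lemma \ref{lm:full}, a contradiction.
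\end{proof}

\begin{rem}
The $\ell$-adic formula also holds over $k$ itself. Indeed, intermediate
extensions are characterized by bounds on the perverse degrees of their $*$- and
$!$-restrictions to the boundary \cite[1.4.24]{BBD}, and these bounds can be
tested over $\bar k$.
\end{rem}

\section{Motivic decompositions of quadric bundles}

\subsection{Strata of constant corank}

\begin{num}
Let $S$ be a scheme over a field $k$ of characteristic $0$. Let $q$ be a
quadratic form on a vector bundle $E$ of rank $e$, with values in a line bundle.
The associated \emph{quadric bundle} $f:X\to S$ is the zero scheme of $q$ in
$\PP(E)$, and its \emph{discriminant} is the zero scheme of $\det q$. Over a
local ring $(R,\fm)$ of $S$, or of a subscheme of $S$, completing squares gives
\begin{equation}\label{normal}
q=u_1x_1^2+\dots+u_{e-r}x_{e-r}^2+q'(y_1,\dots,y_r).
\end{equation}
Here $r$ is the corank at the closed point, the $u_a$ are units, and the
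coefficients of $q'$ lie in $\fm$.
\end{num}

\begin{lm}\label{lm:quadric}
The geometric fibers of $f$ are Tate, with all Betti numbers at most $2$. The
sheaves $R^mf_*\QQ_\ell$ are lisse on any regular locally closed subscheme $T$
of $S$ on which the corank is constant.
\end{lm}

\begin{proof}
Consider a quadric in $\PP^{e-1}$ over an algebraically closed field. If its
equation has rank at most $1$, it is set-theoretically a linear space. Otherwise
its equation can be written $x_1x_2+q_1(x_3,\dots,x_e)$. The locus $x_1\ne0$ is
then $\mathbb A^{e-2}$, and the complement is a quadric in $\PP^{e-2}$. By
induction, the quadric is paved by affine spaces, with at most two in each
dimension. Its motive is thus an iterated extension of objects $\un\{-n\}$, one
for each cell of dimension $n$. These extensions split by weights.

In \eqref{normal} over a local ring of $T$, the form $q'$ vanishes at the
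generic point because the corank is constant. So $q'=0$. After adjoining square
roots of the $u_a$, we see that $X_T\to T$ is \'etale locally the pullback of a
quadric over $\Spec\QQ$. We conclude by proper base change.
\end{proof}

\begin{cor}\label{cor:quadric}
Let $f:X\to S$ be a quadric bundle with $X$ regular. Let $\{S_\phi\}$ be a finite
partition of $S$ into connected regular locally closed subschemes of constant
corank. Then all the conclusions of Theorem \ref{B} hold, and each $V_\lambda$
has dimension $1$.
\end{cor}

\begin{proof}
By Lemma \ref{lm:quadric}, Theorem \ref{thm:dec} applies, and so does Theorem
\ref{thm:real} if $S$ is quasi-projective. Let $(\phi,V,n)$ be one of the
triples, and let $\eta$ be the generic point of $S_\phi$. Then
$V\otimes\QQ_\ell$ is a summand of $H^{2n}(X_{\bar\eta},\QQ_\ell(n))$. This
space has dimension at most $2$, and it contains a non-zero Galois invariant
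vector, the $n$-th power of the hyperplane class. As $V$ is simple, $\dim V=1$.
For $k$ algebraically closed, the corresponding intersection complex is
therefore simple.
\end{proof}

Such a partition can always be obtained by refining the corank stratification.
So every quadric bundle with smooth total space over a quasi-projective base has
a Corti-Hanamura decomposition when $k$ is algebraically closed, with no
condition on its discriminant.

\subsection{Regular bundles and normal crossing discriminants}

\begin{num}\label{num:cases}
Let $S$ be regular. We recall the two hypotheses of \cite[\S4]{CDN}.

In case (1), the discriminant is a divisor $\sum_{i\in I}m_iD_i$, and the
reduced intersections $D_J=\bigcap_{i\in J}D_i$ of its components are regular
for all $J\subset I$. The strata are the subschemes
$D_J\setminus\bigcup_{i\notin J}D_i$, with $D_\emptyset=S$.

In case (2), for each $r\ge1$ the locus $\Delta_r$ of corank $\ge r$ is empty or
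has codimension $\binom{r+1}2$, and its singular locus is $\Delta_{r+1}$.
Moreover, the scheme $\widetilde\Delta_r$ of complete flags in $E$ whose $r$-th
term lies in the kernel of $q$ is smooth. The strata are the subschemes
$\Delta_r\setminus\Delta_{r+1}$, with $\Delta_0=S$.
\end{num}

It remains to see that the corank is constant on the strata in case (1). We use
the following elementary fact; for corank one, compare \cite[Prop.~7.1]{HN}.

\begin{lm}\label{lm:mult}
Suppose that $X$ and $S$ are regular and that the discriminant is a divisor.
Then the corank at any point $s\in S$ equals the multiplicity of the
discriminant at $s$.
\end{lm}

\begin{proof}
Use \eqref{normal} over $R=\mathcal O_{S,s}$. We may assume that $r\ge1$. Let
$t_1,\dots,t_d$ be a regular system of parameters. Write $q'=\sum_bt_bQ_b(y)$,
and let $\bar Q_b$ be the reduction of the quadratic form $Q_b$ modulo $\fm$.

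The $\bar Q_b$ have no common zero in the subspace
$\{x=0\}=\PP^{r-1}_{\kappa(s)}$ of the fiber. Indeed, at such a point the local
equation of $X$ in $\PP(E)$ would be a non-zero element of the square of the
maximal ideal, and $X$ would not be regular. By Bertini's theorem in
characteristic $0$, a general linear combination of the $\bar Q_b$ is therefore
non-degenerate. So $\det(\sum_bt_b\bar Q_b)$ is a non-zero form of degree $r$ in
$\mathrm{gr}_\fm R=\kappa(s)[t_1,\dots,t_d]$. It is the class of $\det q'$ in
$\fm^r/\fm^{r+1}$, and hence $\det q$ has order exactly $r$.
\end{proof}

\begin{num}\label{proofB}\emph{Proof of Theorem \ref{B}.}
In both cases the strata are regular. In case (2) the corank is constant on them
by definition. In case (1) each $D_i$ is regular, so by Lemma \ref{lm:mult} the
corank equals $\sum_{i\in J}m_i$ at every point of the stratum indexed by $J$.
Now apply Corollary \ref{cor:quadric}. \qed
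\end{num}

We end with two comments on the regularity of $X$.

\begin{rem}\label{rem:reg}
In case (2), it follows from the other hypotheses. The morphism $f$ is smooth
outside the subscheme $W\subset\PP(E)$ defined locally by the $e$ equations
$g_a=\frac12\,\partial q/\partial x_a$. Since $\widetilde\Delta_1$ is a flag
bundle over $W$, the scheme $W$ is regular. Its part over the locus of corank
$r$ has codimension $\binom{r+1}2+e-r\ge e$ in $\PP(E)$. So at each point of $W$
the $g_a$ belong to a regular system of parameters of $\PP(E)$, and
$q=\sum_a x_ag_a$ is not in the square of the maximal ideal.
\end{rem}

\begin{ex}\label{ex:node}
In case (1), it is needed. The conic bundle $xy=stz^2$ over $S=\Spec k[s,t]$ has
discriminant $st=0$, and its total space has a node. The generic fiber is
$\PP^1$, and every fiber over the axes $D_1,D_2$ is a pair of rational lines. A
decomposition \eqref{dec} would thus contain $\un_S$, $\un_S\{-1\}$,
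$\un_{D_1}\{-1\}$ and $\un_{D_2}\{-1\}$. These have total rank $4$ at the
origin, where $h_S(X)$ has rank $3$.
\end{ex}

\begin{thebibliography}{dCM04}

\bibitem[Ayo10]{Ayo} J.~Ayoub, \emph{Note sur les op\'erations de Grothendieck
et la r\'ealisation de Betti}, J. Inst. Math. Jussieu \textbf{9} (2010).

\bibitem[BBD82]{BBD} A.~Beilinson, J.~Bernstein and P.~Deligne, \emph{Faisceaux
pervers}, Ast\'erisque \textbf{100} (1982).

\bibitem[Bon14]{Bon} M.~V.~Bondarko, \emph{Weights for relative motives:
relation with mixed complexes of sheaves}, Int. Math. Res. Not. (2014);
arXiv:1007.4543.

\bibitem[Bou13]{Bou} J.~Bouali, \emph{Motives of quadric bundles},
arXiv:1310.2782.

\bibitem[CDN23]{CDN} M.~Cavicchi, F.~D\'eglise and J.~Nagel, \emph{Motivic
decompositions of families with Tate fibers: smooth and singular cases}, Int.
Math. Res. Not. (2023); arXiv:2007.11447.

\bibitem[CM06]{CM} V.~Chernousov and A.~Merkurjev, \emph{Motivic decomposition
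of projective homogeneous varieties and the Krull-Schmidt theorem}, Transform.
Groups \textbf{11} (2006).

\bibitem[CD16]{CD16} D.-C.~Cisinski and F.~D\'eglise, \emph{\'Etale motives},
Compos. Math. \textbf{152} (2016).

\bibitem[CD19]{CD19} D.-C.~Cisinski and F.~D\'eglise, \emph{Triangulated
categories of mixed motives}, Springer Monographs in Mathematics, 2019.

\bibitem[CH00]{CH} A.~Corti and M.~Hanamura, \emph{Motivic decomposition and
intersection Chow groups I}, Duke Math. J. \textbf{103} (2000).

\bibitem[dCM02]{dCM02} M.~A.~de Cataldo and L.~Migliorini, \emph{The hard
Lefschetz theorem and the topology of semismall maps}, Ann. Sci. \'Ecole Norm.
Sup. \textbf{35} (2002).

\bibitem[dCM04]{dCM04} M.~A.~de Cataldo and L.~Migliorini, \emph{The Chow motive
of semismall resolutions}, Math. Res. Lett. \textbf{11} (2004).

\bibitem[H\'eb11]{Heb} D.~H\'ebert, \emph{Structure de poids \`a la Bondarko sur
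les motifs de Beilinson}, Compos. Math. \textbf{147} (2011).

\bibitem[HN00]{HN} Y.~I.~Holla and N.~Nitsure, \emph{Topology of quadric
bundles}, arXiv:math/0008104.

\bibitem[JMW14]{JMW} D.~Juteau, C.~Mautner and G.~Williamson, \emph{Parity
sheaves}, J. Amer. Math. Soc. \textbf{27} (2014).

\bibitem[Kra15]{Kra} H.~Krause, \emph{Krull-Schmidt categories and projective
covers}, Expo. Math. \textbf{33} (2015).

\bibitem[NS09]{NS} J.~Nagel and M.~Saito, \emph{Relative Chow-K\"unneth
decompositions for conic bundles and Prym varieties}, Int. Math. Res. Not.
(2009); arXiv:0806.1507.

\bibitem[Vai17]{Vai} V.~Vaish, \emph{Punctual gluing of $t$-structures and
weight structures}, arXiv:1705.00790.

\bibitem[Via13]{Via} C.~Vial, \emph{Algebraic cycles and fibrations}, Doc. Math.
\textbf{18} (2013), 1521--1553.

\bibitem[Wil12]{Wil12} J.~Wildeshaus, \emph{Motivic intersection complex}, in
Regulators, Contemp. Math. \textbf{571} (2012); arXiv:1104.0241.

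\bibitem[Wil17]{Wil17} J.~Wildeshaus, \emph{Intermediate extension of Chow
motives of Abelian type}, Adv. Math. \textbf{305} (2017); arXiv:1211.5327.

\end{thebibliography}

\end{document}
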